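# The Throughput–Feedback Tradeoff of MIMO Interference Networks with Heterogeneous Path Loss and Spatial Correlations, to Within a Constant Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many limited feedback schemes have been designed for interference alignment, but the feedback that a general asymmetric network needs has remained unknown. We characterize the region of achievable data rates and feedback rates of $K$-user fast Rayleigh fading interference networks with arbitrary path losses and arbitrary beam-domain correlation profiles on the cross links. The characterization is tight to within a factor that depends only on the numbers of antennas, plus additive terms polylogarithmic in $K$ and the link gains. The converse covers all codes and all quantizers. The resulting bit allocation law is simple: a cross link below the interference floor of its receiver is free, and a link above the floor costs the sum of the data rates of the two users it connects, however strong it is. This cost is attained by feeding back channel coefficients modulo a lattice, which can beat water-filling bit allocation by an unbounded factor. As an application, in a large planar network with $B\ge\log\mathrm{SNR}$ feedback bits per receiver, the capacity per user is of order $\log\min\{\mathrm{SNR},B\}$. Keeping any fixed fraction of the degrees of freedom there requires feedback polynomial in SNR.

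## I. Introduction

### A. Prior Works

With perfect channel state information (CSI) at the transmitters, interference alignment (IA) gives each user half of its interference-free degrees of freedom (DoF) [1]. In ergodic fading it gives half of the interference-free rate at every SNR [2]. The main cost is the feedback that delivers the CSI.

Most work on this cost analyzes particular schemes. Feedback of order $K\log\mathrm{SNR}$ bits per receiver suffices to preserve the DoF [3], [4]. Rao, Ruan and Lau [5] showed that heterogeneous path loss and spatial correlations can reduce this amount, using transformed codebooks and a water-filling allocation of bits among the cross links. They asked for the tradeoff between feedback and throughput in general asymmetric networks, and bounded it for their scheme. Further achievable tradeoffs are known for spatial IA [6], ergodic IA [7] and network MIMO [8].

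Converses valid for all codes are scarcer. The closest are the aligned image sets bounds of Davoodi and Jafar. These settle the DoF of the MISO broadcast channel under finite precision or quantized CSI [9], and extend to symmetric, two-user and certain partially connected interference channels [10]–[12]. They assume a prescribed bound on the density of the channel given the transmitters' knowledge. They do not optimize a feedback budget over all quantizers in an arbitrary topology.

For large networks, Lozano, Heath and Andrews [13] showed a saturation of spectral efficiency caused by limited channel knowledge at the receivers. Bergel, Perets and Shamai [14] proved a doubly logarithmic achievable rate for cooperative networks with limited feedback, without a matching upper bound.

### B. Remaining Challenges

Two questions underlie this literature.

- **How should feedback bits be spent in an asymmetric network?** Water-filling gives a link about as many bits as the logarithm of its strength. We show that this is not optimal even in order. If users $k$ and $j$ have nominal rates $r_k$ and $r_j$, then $r_k+r_j$ bits suffice for a link between them, whatever its strength. Our scheme combines the slot pairing of [2] with lattice alignment [15], [16]. The new ingredient is that the channel coefficient itself is reported modulo the lattice.

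- **What is the best tradeoff between feedback and throughput over all schemes?** A code may use superposition, structured constellations or interference decoding. A quantizer may act jointly on many links and slots. We prove that none of this gains more than a constant factor over our scheme, apart from polylogarithmic additive terms. The statement holds for every user at once, and the factor is independent of $K$, the SNR, the path losses and the correlation eigenvalues. To our knowledge, this is the first such characterization for arbitrary topologies.

### C. Outline of the Paper

Section II gives the model. Section III presents the scheme and a single-letter region $\mathcal R$ (Theorem 1). Section IV proves the converse (Theorem 2), which is the main result. Section V evaluates the tradeoff for two families of networks. The longer proofs are in the Appendix.

*Notations:* Logarithms have base 2, and $x^+=\max\{x,0\}$. Entropy, differential entropy and divergence are $H(\cdot)$, $h(\cdot)$ and $D(\cdot\|\cdot)$. The letter $C$ denotes positive constants that depend only on the numbers of antennas and may change from line to line. A *dyadic square* of side $2^l$ is a translate of $[0,2^l)^2\subset\mathbb C$ by a point of $2^l\mathbb Z[\mathrm i]$. A *dyadic box* is a product of dyadic squares. We write $[\mathbf z]_l$ for the dyadic cube of side $2^l$ containing $\mathbf z$; if $l$ is an array, the side varies with the coordinate. For weights $w(t)$ and a set $E$ of slots, $w(E)=\sum_{t\in E}w(t)$.

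## II. System Model

### A. Topology of the MIMO Interference Network

There are $K$ transmitter (Tx) and receiver (Rx) pairs. Each Tx has $M$ antennas and each Rx has $N$ antennas. In slot $t=1,\dots,n$, Rx $k$ observes

$$\mathbf Y_k(t)=\sum_{j=1}^K\mathbf H_{kj}(t)\mathbf X_j(t)+\mathbf Z_k(t).$$

The noise is i.i.d. $\mathcal{CN}(\mathbf 0,\mathbf I)$ and the inputs satisfy $\frac1n\sum_t\mathbb E\|\mathbf X_j(t)\|^2\le1$. The transmit SNR is absorbed into the gains. Symbols without $t$ denote whole sequences, and $X_j(t,b)$ is entry $b$ of $\mathbf X_j(t)$.

**Assumption 1 (Channel Fading Model).** All channel entries are independent across links, beams and slots. For $j\ne k$, entry $(a,b)$ of $\mathbf H_{kj}(t)$ is $\mathcal{CN}(0,g_{kj}(a,b))$ with arbitrary $g_{kj}(a,b)\ge0$. The entries of $\mathbf H_{kk}(t)$ are $\mathcal{CN}(0,g_k)$ with arbitrary $g_k>0$.

**Remark 1 (Spatial Correlations).** This is the beam-domain model of spatial correlation [17]. It contains the Kronecker model whenever the correlation matrices at each node commute. In their common eigenbasis, $g_{kj}(a,b)$ is the path gain times a receive eigenvalue times a transmit eigenvalue. Ranks and eigenvalue spreads are unrestricted. As in the throughput analysis of [5], the direct links are spatially white.

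### B. Interference Topology Profile

**Definition 1 (Profile and Dynamic Range).** Following [5], the collection of all gains is the *interference topology profile*. It is known to all nodes. With $g_{\max}$ the largest gain, the *dynamic range* $L$ is the least integer $L\ge2$ such that

$$2^L\ge K^2\max\{1,g_{\max}\}.$$

Thus $L$ is of order $\log(K\cdot\mathrm{SNR})$ when the gains are polynomial in SNR.

### C. Limited Feedback Topology

**Assumption 2 (Information State).** Rx $k$ knows its incoming channels $\mathbf H_k=(\mathbf H_{kj})_j$. It computes an arbitrary function $F_k$ of the whole sequence $\mathbf H_k$, taking at most $2^{nB_k}$ values. A controller passes $F=(F_1,\dots,F_K)$ to all nodes. Tx $k$ maps $F$ and its own uniform message of $nR_k$ bits to $\mathbf X_k$. The messages are independent. Rx $k$ decodes from $(\mathbf Y_k,\mathbf H_k,F)$.

**Definition 2 (Rate–Feedback Region).** $\mathcal C$ is the closure of the set of vectors $(R_k,B_k)_{k=1}^K$ attainable with vanishing average error probability.

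Allowing noncausal feedback strengthens the converse. Our scheme uses only instantaneous feedback.

## III. Limited Feedback with Modulo Quantization

### A. Motivation

Take single-antenna users with direct gains $P$ and cross gains $P^A$, where $A$ is large. A conventional design cancels the quantized cross channel and treats the quantization error as noise. Bringing that error down to the noise level costs about $A\log P$ bits per link.

Suppose instead that each Tx sends a lattice constellation of about $P$ points, and repeats its symbol in two slots. Rx $k$ subtracts its two observations and reduces the result modulo a lattice just coarse enough to hold its desired signal. An interferer disappears if its two coefficients, suitably scaled, are nearly congruent modulo that lattice. They need not be nearly equal.

The leading digits of the coefficient are therefore irrelevant. The relevant digits occupy about $2\log P$ bits, for every $A$.

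### B. Bit Allocation

The following definition uses power levels and interference floors, as in the analysis of treating interference as noise [18].

**Definition 3 (Configurations and the Region $\mathcal R$).** A *configuration* consists of a set of active users and, for each active $k$:

- a receive beam $a_k$ and a transmit beam $b_k$;
- a power $p_k\le1$;
- an interference floor $\theta_k\in[1,g_kp_k]$.

The *conflict set* of an active user $k$ is

$$\mathcal N_k=\{j\ne k\text{ active}:\ g_{kj}(a_k,b_j)\,p_j>\theta_k\}.$$

Its nominal rate and feedback cost are

$$r_k=\log\frac{g_kp_k}{\theta_k},\qquad f_k=\sum_{j\in\mathcal N_k}(r_k+r_j).\tag{1}$$

Inactive users have $r_k=f_k=0$. The region $\mathcal R$ consists of the nonnegative vectors obtained from the closed convex hull of all $(r_k,f_k)_{k=1}^K$ by decreasing rates and increasing costs.

### C. Modulo Codebook Design

Fix a configuration. Each active user uses only its chosen beams, so every link reduces to a scalar $h_{kj}(t)$. Define

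$$\kappa_k=1+\sum_{j\ne k\text{ active}}\min\Big\{1,\frac{g_{kj}(a_k,b_j)p_j}{\theta_k}\Big\}\le K,$$

$$Q_k=\Big\lfloor\frac{\sqrt{2^{r_k}/\kappa_k}}{200}\Big\rfloor,\qquad d_k=\frac{\sqrt{p_k}}{2Q_k},\qquad\Gamma_k=8\sqrt{g_kp_k}.$$

Users with $Q_k=0$ stay silent and are ignored below.

*Algorithm 1 (IA with Modulo Feedback):*

- **Step 1:** For each $j\in\mathcal N_k$, Rx $k$ reduces $d_jh_{kj}(t)$ modulo $\Gamma_k\mathbb Z[\mathrm i]$. It reports which of $\lceil\Gamma_kQ_j/\sqrt{\theta_k}\rceil^2$ equal subsquares contains the residue.
- **Step 2:** A slot is paired with an earlier unpaired slot in which all reports were the same, if one exists. Each Tx then repeats the symbol of that slot.
- **Step 3:** Otherwise Tx $j$ sends a new coded symbol $d_jU_j$. Here $U_j\in\mathbb Z[\mathrm i]$ has real and imaginary parts in $[-Q_j,Q_j]$.
- **Step 4:** For each pair, Rx $k$ subtracts its two observations and detects $U_k$ by minimum distance modulo $\Gamma_k\mathbb Z[\mathrm i]$.

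**Lemma 1 (Performance of Modulo Feedback).** Algorithm 1 uses at most $f_k$ feedback bits per slot at Rx $k$. It achieves the rate $\big(\frac13(r_k-\log\kappa_k)-8\big)^+$ for every active $k$.

*Proof:* See Appendix B.

Time sharing between configurations gives the inner bound.

**Theorem 1 (Achievable Region).** If $(r_k,f_k)_k\in\mathcal R$, then

$$\Big(\big(\tfrac13(r_k-\log K)-8\big)^+,\ f_k\Big)_k\in\mathcal C.$$

## IV. Performance Analysis over All Schemes

We now extract a random configuration from an arbitrary code. Lemma 2 assigns beams, a power and a floor to each user in each slot. Lemmas 3 and 4 show that the feedback of the code pays for the two terms $r_k$ and $r_j$ in (1).

Fix $\delta\in[\log L,L]$ and a code from a sequence with vanishing error probability. Let $\Lambda_j$ be $\mathbf X_j$ with every real coordinate rounded to the nearest integer. The power constraint gives $H(\Lambda_j)\le Cn$. Give all receivers

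$$V=(F,\Lambda_1,\dots,\Lambda_K),$$

and subtract the known $\Lambda_j$ from the inputs. From now on, every real coordinate of $\mathbf X_j$ lies in $[-\frac12,\frac12]$.

Given $V$, the inputs have finite support and are independent of each other and of the channels. Also

$$I(\mathbf H_k;V)=I(\mathbf H_k;F)\le nB_k.\tag{2}$$

Let $\mathbf S_k=\mathbf Z_k+\sum_{j\ne k}\mathbf H_{kj}\mathbf X_j$ be the interference plus noise. It satisfies $\mathbb E\|\mathbf S_k(t)\|^2\le C2^L$. Fano's inequality gives

$$nR_k\le h(\mathbf Y_k|V,\mathbf H_k)-h(\mathbf S_k|V,\mathbf H_k)+Cn+o(n).\tag{3}$$

**Lemma 2 (Signal Levels of an Arbitrary Code).** For each $k$ there are discrete functions $q_k$ and $\lambda_k$ of $(V,\mathbf H_k,\mathbf X_k,\mathbf S_k)$ as follows. The variable $q_k$ specifies, for each slot, beams $a_k(t),b_k(t)$ and integers $l_k(t)\in[0,L]$ and $w_k(t)\in[0,2L]$. The *label* $\lambda_k$ specifies $q_k$ and a set $T_k\subseteq\{t:w_k(t)\ge32\delta\}$. Put

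$$\theta_k(t)=4^{l_k(t)},\qquad p_k(t)=\theta_k(t)\,2^{w_k(t)/2}/g_k.$$

1. *(Rate.)* $nR_k\le C\,\mathbb E\,w_k(T_k)+Cn\delta+o(n)$, and $H(q_k|V)\le Cn\log L$.
2. *(The signal is spread.)* For every $E\subseteq T_k$ and all closed discs $\mathcal D_t$ of radii $\sqrt{p_k(t)}$,
$$\Pr\{X_k(t,b_k(t))\in\mathcal D_t\ \ \forall t\in E\mid V,\lambda_k\}\le2^{-w_k(E)/4}.$$
In particular, $p_k(t)<1$ on $T_k$.
3. *(The interference is sparse.)* $\mathbf S_k$ lies in a union $A$ of unit dyadic cubes that is determined by $(V,\mathbf H_k,q_k)$ and has $\mathbb E\log\operatorname{vol}A\le CnL$. For every set $E$ of slots, $A$ fills at most a fraction $2^{-w_k(E)}$ of any dyadic box whose side is at least $2^{l_k(t)}$ in the coordinates $(t,a_k(t))$, $t\in E$, and at least 1 in the others.

*Proof:* See Appendix C.

Now draw $\lambda_1,\dots,\lambda_K$ *independently* given $V$, each with its conditional law from Lemma 2. In slot $t$, the users with $t\in T_k$ form a configuration with rates $w_k(t)/2$. Call its conflict sets $\mathcal N_k(t)$.

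When studying Rx $k$, we realize this joint law as follows. The label $\lambda_k$ is computed from the actual variables. For $j\ne k$, the label $\lambda_j$ comes with a copy $\mathbf X'_j$ of the input, and the pair has the same law given $V$ as in Lemma 2. Given $V$, these pairs are independent of each other and of all the actual variables.

**Lemma 3 (Cost of the Receiver's Rate).** For every integer $m\ge1$,

$$\mathbb E\sum_{t\in T_k}w_k(t)\min\{|\mathcal N_k(t)|,m\}\le Cn\big(B_k+L^2/\delta+m\log L\big).$$

*Proof:* See Appendix D.

**Lemma 4 (Cost of the Interferers' Rates).** There is a random set $\mathcal E_k\subseteq T_k$, jointly distributed with $V$ and the labels, such that $\mathbb E\,w_k(\mathcal E_k)\le Cn\delta$ and

$$\mathbb E\sum_{t\in T_k\setminus\mathcal E_k}\ \sum_{j\in\mathcal N_k(t)}w_j(t)\le Cn\big(B_k+L^2/\delta\big).$$

*Proof:* See Appendix E.

**Theorem 2 (Converse for All Codes and Quantizers).** There is a constant $c$, depending only on $M$ and $N$, with the following property. For every $K$, every interference topology profile and every $\delta\in[\log L,L]$, if $(R_k,B_k)_k\in\mathcal C$, then

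$$\Big(\big(R_k/c-\delta\big)^+,\ B_k+L^2/\delta\Big)_k\in\mathcal R.$$

*Proof:* Put $B_k'=B_k+L^2/\delta$ and $m_k=\lceil B'_k/\delta\rceil$. Then $m_k\log L\le2B_k'$, so the bound in Lemma 3 is at most $CnB_k'$. Hence the slots with $|\mathcal N_k(t)|\ge m_k$ have expected total weight $w_k$ at most $Cn\delta$.

Remove these slots and $\mathcal E_k$ from $T_k$, and call the rest $T_k^*$. Lemmas 2–4 give

$$\mathbb E\,w_k(T_k^*)\ge nR_k/C-Cn\delta-o(n),$$

$$\mathbb E\sum_{t\in T_k^*}\ \sum_{j\in\mathcal N_k(t)}\big(w_k(t)+w_j(t)\big)\le CnB'_k.$$

The law of $(V,\lambda_1,\dots,\lambda_K)$ is the same for every $k$. We may therefore draw all the sets $T_k^*$ on one probability space, independently given these variables.

Choose $t$ uniformly and activate the users with $t\in T_k^*$. Deactivating users only shrinks conflict sets. This random configuration thus has

$$\mathbb E\,r_k\ge R_k/C-C\delta-o(1),\qquad\mathbb E\,f_k\le CB_k',$$

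with a common $C\ge1$. Use it for a fraction $1/C$ of the time, and use the empty configuration otherwise. Since $\mathcal R$ is closed, the theorem follows with $c=C^2$. ∎

**Remark 2 (Interpretation of Theorems 1 and 2).** With $\delta=\log L$, whatever any scheme achieves is matched by time sharing of Algorithm 1 with rates

$$\frac{R_k}{3c}-O(\log K+\log L)$$

and feedback $B_k+L^2/\log L$. With $\delta=\varepsilon L$, the additive terms of Theorem 2 become $\varepsilon$ and $1/\varepsilon$ in units of $L$, which is the DoF scale. The content of the result is its uniformity in $K$ and in the topology. Time division loses a factor up to $K$, and full feedback costs of order $KL$ bits per Rx.

**Remark 3 (Centralized Feedback).** The proof uses only that $F$ is independent of the messages and the noise, and that $I(\mathbf H_k;F)\le nB_k$. It therefore also covers a controller that sees all channels and broadcasts $nB$ bits, such as quantized precoders. In that case Theorem 2 holds with some $B_k$ satisfying $\sum_kB_k\le B$.

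**Remark 4 (An Additive Feedback Term Is Necessary).** Take $A=K$ in Section III-A, with $K$ large and $P\to\infty$. Each Rx can decode all messages at rates $\log P-O(1)$ with no feedback. In any configuration, however, every two active users conflict in at least one direction. By inequality (14) in Appendix F, a mean rate of order $\log P$ in $\mathcal R$ has mean cost of order at least $K\log P\approx L$. So the additive term in Theorem 2 cannot be $o(L)$.

## V. Applications

We first consider networks described by a directed graph.

**Corollary 1 (Partially Connected Networks).** Let $M=N=1$, $g_k=P>1$ and $g_{kj}\in\{0,P\}$. Then $\mathcal R$ is generated by the on–off configurations. For a set $\mathcal U$ of active users and $k\in\mathcal U$, these have

$$r_k=\log P,\qquad f_k=2\,|\{j\in\mathcal U\setminus\{k\}:g_{kj}=P\}|\,\log P.$$

*Proof:* See Appendix F.

Within the stated gaps, the optimal feedback scaling coefficient of Rx $k$ is thus its expected in-degree in a randomly scheduled induced subgraph, counted as zero when $k$ is off. Its DoF is the probability that it is scheduled.

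**Corollary 2 (Feedback Bits Scaling in Planar Networks).** Place single-antenna users on a $\sqrt K\times\sqrt K$ integer grid. Let $g_k=P\ge2$ and $g_{kj}=P(1+\operatorname{dist}(k,j))^{-\eta}$, where $\eta>2$. Let $R^*$ be the largest common rate with $B$ feedback bits per Rx and slot. If $B\ge\max\{2,\log P\}$ and $\sqrt K\ge\lceil B^2\rceil$, then

$$c_1\log\min\{P,B\}-c_2\le R^*\le c_3\log\min\{P,B\},$$

where $c_1,c_2,c_3>0$ depend only on $\eta$.

*Proof:* See Appendix F.

**Remark 5 (Interpretation of Corollary 2).** In a network of fixed size, $B=C_s\log P$ with a suitable $C_s$ preserves the DoF [3]–[5]. In a large planar network the same feedback yields only $O(\log\log P)$ bits per user, under every code and quantizer. A fixed fraction of $\log P$ requires $B\ge P^{\Omega(1)}$. Unlike the saturation in [13], this holds with perfect CSI at the receivers.

## VI. Conclusions

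We characterized the tradeoff between throughput and CSI feedback in asymmetric fast fading interference networks, up to a constant factor and polylogarithmic additive terms. Scheduling, beam selection and power control determine which links rise above the interference floors. Each such link then costs the sum of two data rates.

The characterization is approximate, and we have not optimized its constant. The scheme inherits the long pairing delay of ergodic IA. The theorems do not cover non-commuting correlation matrices at a node, or channels that stay constant over many slots.

## Appendix

### A. Preliminaries

We use three standard facts, often in conditional form.

**(F1)** The Donsker–Varadhan inequality: $\mathbb E_\mu\varphi\le D(\mu\|\mu')+\log\mathbb E_{\mu'}2^\varphi$.

**(F2)** If $U_1,\dots,U_m$ are independent, then $\sum_iI(U_i;O)\le I(U_1,\dots,U_m;O)$.

**(F3)** The cutoff rate is at most the mutual information [19]. Let $\mathbf S$ have density $\psi^2$ with $\psi\ge0$, and let $\mathbf U,\mathbf U'$ be i.i.d. and independent of $\mathbf S$. Then

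$$I(\mathbf U;\mathbf S+\mathbf U)\ge-\log\mathbb E\int\psi(\mathbf s-\mathbf U)\psi(\mathbf s-\mathbf U')\,d\mathbf s.$$

Several steps adapt known ideas. The last step of Appendix C is a weighted form of the density-restoring partition of Göös, Pitassi and Watson [20]. Appendix D compares two inputs that explain the same output, in the spirit of aligned image sets [9]. Appendix E uses the submodularity of the entropy of sums [21], an uncertainty principle of Donoho–Stark type [22], and a second-moment estimate familiar from two-source extractors [23].

### B. Proof for Lemma 1 (Performance of Modulo Feedback)

The number of reports for link $(k,j)$ is at most $(16\cdot2^{r_k/2}Q_j)^2\le2^{r_k+r_j}$. The symbols satisfy $|d_jU_j|^2\le p_j/2$. The number of unpaired slots is at most the number of possible joint reports, which does not grow with $n$.

Use random codebooks with i.i.d. uniform symbols, and condition on all reports. For a pair of slots $t,t'$, put $G_j=h_{kj}(t)-h_{kj}(t')$.

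If $j\in\mathcal N_k$, then $d_jG_j$ is a point of $\Gamma_k\mathbb Z[\mathrm i]$ plus an error of squared modulus at most $2\theta_k/Q_j^2$. Modulo the lattice, this interferer contributes a term of power at most $4\theta_k$. Any other interferer contributes power at most $g_{kj}(a_k,b_j)p_j$, because its coefficient is independent of the reports. These terms are uncorrelated, since the symbols are independent with zero mean. Including the noise, the total disturbance has power at most $4\kappa_k\theta_k$.

The direct coefficient is not reported, so $G_k\sim\mathcal{CN}(0,2g_k)$. With probability at least $0.9$, both of the following hold:

- the squared modulus of the disturbance is at most $80\kappa_k\theta_k$;
- $g_k/20\le|G_k|^2\le8g_k$.

The points $G_kd_kU_k$ then differ by at most $\Gamma_k/2$, so reduction modulo the lattice preserves their distances. Their squared minimum distance is at least

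$$\frac{g_kp_k}{80Q_k^2}\ge500\kappa_k\theta_k>4\cdot80\kappa_k\theta_k.$$

Detection is therefore correct.

Errors in different pairs are independent and have probability at most $0.1$. Decoding within Hamming fraction $0.11$ achieves $0.89\log(2Q_k+1)^2-1$ bits per pair. Since $(2Q_k+1)^2\ge2^{r_k}/(40000\kappa_k)$, the stated rate follows. If $Q_k=0$, the stated rate is zero. ∎

### C. Proof for Lemma 2 (Signal Levels of an Arbitrary Code)

Drop the index $k$ and write time as a subscript. Put $\tilde{\mathbf X}_t=\sqrt g\,(\mathbf X_t+\frac{1+\mathrm i}2\mathbf 1)$. All its values lie in one dyadic cube of side $2^{L+1}$.

*Step 1: Choice of levels.* Suppose $l_1,\dots,l_{t-1}$ have been chosen. Define

$$\alpha_t(l)=-\log\Pr\big\{[\tilde{\mathbf X}_t]_l\ \big|\ V,\ [\tilde{\mathbf X}_s]_{l_s}\ (s<t)\big\},$$

$$\beta_t(l)=2Nl+\log\Pr\big\{[\mathbf S_t]_0\ \big|\ V,\mathbf H,\ [\mathbf S_t]_l,\ [\mathbf S_s]_{l_s}\ (s<t),\ [\mathbf S_s]_0\ (s>t)\big\}.$$

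These probabilities are computed with the levels regarded as constants, and are then evaluated at the realized cubes. We have

$$\alpha_t(l)\ge0,\quad\alpha_t(L+1)=0,\quad\beta_t(0)=0,\quad\beta_t(l+1)\le\beta_t(l)+2N.$$

Let $l_t$ be the largest $l\in\{0,\dots,L\}$ with $\alpha_t(l)\ge\beta_t(l)$. Then

$$\beta_t(l_t)^+\le\alpha_t(l_t),\qquad\alpha_t(l_t+1)\le\beta_t(l_t)^++2N.\tag{4}$$

Put $w_t=\lfloor\beta_t(l_t)^+/(MN)\rfloor\le2L$ and $\mathbf l=(l_t)_t$.

Order the coordinates by slot and then by beam. The chain rule splits $\alpha_t(l_t)$ into $M$ terms and $\beta_t(l_t)$ into $N$ terms. If $w_t>0$, we can therefore choose beams $b_t$ and $a_t$ with these properties:

- **(X)** The square $[\tilde X_{t,b_t}]_{l_t}$ has probability at most $2^{-w_t}$, given $V$ and the level-$\mathbf l$ squares of all earlier coordinates.
- **(S)** The square $[S_{t,a_t}]_0$ has probability at least $2^{w_t}4^{-l_t}$, given $V$, $\mathbf H$, $[\mathbf S]_{\mathbf l}$ and the unit squares of all later coordinates.

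If $w_t=0$, take $a_t=b_t=1$. Let $u_t=\lceil\log(1+\|\mathbf S_t\|)\rceil$ and $q=(l_t,w_t,a_t,b_t,u_t)_t$. Since $\mathbb E\,u_t\le CL$, we have $H(q|V)\le Cn\log L$.

*Step 2: Rate.* Let $O=(\mathbf l,[\tilde{\mathbf X}]_{\mathbf l},[\mathbf S]_{\mathbf l})$. Given $(V,\mathbf H)$, describe $O$ with the following code lengths:

- $\log(L+1)$ for each $l_t$;
- $\alpha_t(l_t+1)+2M$ for each $[\tilde{\mathbf X}_t]_{l_t}$, naming first its parent cube and then the child;
- $-\log\Pr\{[\mathbf S]_{\mathbf l}|V,\mathbf H\}$ for $[\mathbf S]_{\mathbf l}$.

These lengths satisfy Kraft's inequality, so their expected sum bounds $H(O|V,\mathbf H)$.

Given $O$ and $\mathbf H$, the output $\mathbf Y_t$ lies in a known ball of radius $C2^{l_t}(1+\|\mathbf H_{kk}(t)\|/\sqrt g)$. Hence

$$h(\mathbf Y|V,\mathbf H)\le H(O|V,\mathbf H)+2N\,\mathbb E\sum_tl_t+Cn.$$

Conditionally on $(V,\mathbf H)$, we also have

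$$H([\mathbf S]_0)\le I(\mathbf S;\mathbf S-\mathbf Z)+H([\mathbf S]_0\,|\,\mathbf S-\mathbf Z)\le h(\mathbf S)+Cn.$$

Finally, the chain rule in reverse time gives

$$\sum_t\beta_t(l_t)=2N\sum_tl_t+\log\Pr\{[\mathbf S]_0|V,\mathbf H\}-\log\Pr\{[\mathbf S]_{\mathbf l}|V,\mathbf H\}.$$

Combining these facts with (3) and (4),

$$nR-o(n)\le\mathbb E\sum_t\big(\alpha_t(l_t+1)+\beta_t(l_t)\big)+Cn\log L\le2MN\,\mathbb E\sum_tw_t+Cn\log L.\tag{5}$$

*Step 3: Sparsity.* Given $(V,\mathbf H,q)$, let $A$ be the union of the unit cubes that satisfy (S) whenever $w_t>0$ and that meet $\{\mathbf s:\|\mathbf s_t\|\le2^{u_t}\ \forall t\}$. Then $\mathbf S\in A$ and $\mathbb E\log\operatorname{vol}A\le CnL$.

For the density bound we may assume $w_t>0$ on $E$. It suffices to treat a box with the smallest allowed sides, since larger boxes are disjoint unions of these. Such a box determines $[\mathbf s]_{\mathbf l}$.

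Count its unit cubes in $A$ by choosing coordinates from last to first. By (S), coordinate $(t,a_t)$ with $t\in E$ has at most $4^{l_t}2^{-w_t}$ choices. Every other coordinate has one choice. This proves part 3.

*Step 4: Spreading.* Fix $V$ and a value of $q$, and let $T^0=\{t:w_t\ge32\delta\}$. For $E\subseteq T^0$, an *$E$-cylinder* is a set of inputs that confines $X_{t,b_t}$ to a closed disc of radius $\sqrt{p_t}$ for each $t\in E$.

In the scale of $\tilde{\mathbf X}$, this radius is $2^{l_t+w_t/4}$. The disc meets at most $16\cdot2^{w_t/2}$ dyadic squares of side $2^{l_t}$. Let $\mu$ be the law of $\mathbf X$ given $(V,q)$. By (X) and successive conditioning, every $E$-cylinder $\mathcal Z$ satisfies

$$\Pr\{q|V\}\,\mu(\mathcal Z)\le\prod_{t\in E}16\cdot2^{-w_t/2}\le2^{-3w(E)/8}.\tag{6}$$

Partition the finite support of $\mu$ greedily. Suppose the remaining set $\mathcal X$ has mass $s>0$. Choose $E_0\subseteq T^0$ and an $E_0$-cylinder $\mathcal Z$ that maximize $\mu(\mathcal X\cap\mathcal Z)2^{w(E_0)/4}$. Remove the piece $\mathcal X\cap\mathcal Z$, and attach $T=T^0\setminus E_0$ to it. Let $\lambda$ consist of $q$ and the piece containing $\mathbf X$, with its set $T$.

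For $E\subseteq T$, the intersection of $\mathcal Z$ with an $E$-cylinder is an $(E_0\cup E)$-cylinder. Maximality therefore gives the bound in part 2. The unit disc has probability one, so $p_t<1$ on $T$.

The choice $E_0=\emptyset$ shows that the maximum is at least $s$. By (6),

$$w(E_0)\le8\log\frac1{s\Pr\{q|V\}}.$$

The mean of $\log(1/s)$ over the pieces is at most $\int_0^1\log(1/x)\,dx=\log e$. Thus $\mathbb E\,w(E_0)\le Cn\log L$. Since $\sum_tw_t\le w(T)+w(E_0)+32n\delta$, part 1 follows from (5). ∎

### D. Proof for Lemma 3 (Cost of the Receiver's Rate)

Drop the index $k$ from the variables of Rx $k$. For a set $J$ of interferers, let $\mathbf H_J$ denote their links to Rx $k$, and write $\mathbf H_J\mathbf X_J=\sum_{j\in J}\mathbf H_{kj}\mathbf X_j$.

Fix a partition of the interferers into possibly empty groups $J_1,\dots,J_m$, and consider $J=J_i$. Define

$$\sigma_{t,a}^2=\max\Big\{1,\max_{j\in J:\ t\in T_j}g_{kj}(a,b_j(t))\,p_j(t)\Big\}\le2^L.$$

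Let $\boldsymbol\xi$ be independent standard complex Gaussian noise, and let $\sigma\boldsymbol\xi$ be the coordinatewise product. We bound the following quantity from both sides:

$$\phi_i=I(\boldsymbol\xi;\mathbf S+\sigma\boldsymbol\xi\mid V,\mathbf H,\lambda_J).$$

*Step 1: Lower bound.* Let $\bar l_{t,a}=\lfloor\log\sigma_{t,a}\rfloor$ and $E_i=\{t\in T:\mathcal N(t)\cap J\ne\emptyset\}$. For $t\in E_i$ we have $\bar l_{t,a_t}\ge l_t$.

In this step, all entropies are conditioned on $(V,\mathbf H,\lambda_J)$. Part 3 of Lemma 2 gives

$$h(\mathbf S)\le H([\mathbf S]_0)\le H([\mathbf S]_{\bar l})+H(q)+\mathbb E\Big[2\sum_{t,a}\bar l_{t,a}-w(E_i)\Big].$$

Since $H([\mathbf S]_{\bar l}\,|\,\mathbf S+\sigma\boldsymbol\xi)\le Cn$, we also have

$$h(\mathbf S+\sigma\boldsymbol\xi)=I(\mathbf S;\mathbf S+\sigma\boldsymbol\xi)+h(\sigma\boldsymbol\xi)\ge H([\mathbf S]_{\bar l})+2\,\mathbb E\sum_{t,a}\bar l_{t,a}-Cn.$$

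Subtracting yields

$$\phi_i\ge\mathbb E\,w(E_i)-Cn\log L.\tag{7}$$

*Step 2: Upper bound.* Split the noise as $\mathbf Z=\mathbf Z_1+\mathbf Z_2$, with independent parts of variance $1/2$. Let $\mathbf H_<$ denote the links of the groups before $J_i$, and put

$$\boldsymbol\Sigma_i=\mathbf Z_1+\sum_{i'<i}\mathbf H_{J_{i'}}\mathbf X_{J_{i'}},\qquad\mathbf Y'=\boldsymbol\Sigma_i+\mathbf H_J\mathbf X'_J,$$

$$D_i=I(\mathbf H_J;V|\mathbf H_<),\qquad\epsilon_i=I(\mathbf X_J';\mathbf Y'\mid V,\lambda_J,\mathbf H_<,\mathbf H_J).$$

The label $\lambda_J$ affects $\mathbf Y'$ only through $\mathbf X'_J$. Hence $\epsilon_i\le h(\boldsymbol\Sigma_{i+1}|V,\mathbf H)-h(\boldsymbol\Sigma_i|V,\mathbf H)$. The chain rule with (2), and telescoping, give

$$\sum_iD_i\le nB_k,\qquad\sum_i\epsilon_i\le CnL.\tag{8}$$

Draw a fresh sample $\hat{\mathbf X}_J$ from the posterior of $\mathbf X'_J$ given $(\mathbf Y',V,\lambda_J,\mathbf H_<,\mathbf H_J)$. Put

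$$\boldsymbol\Delta=\mathbf X'_J-\hat{\mathbf X}_J,\qquad\hat{\boldsymbol\Sigma}=\mathbf Y'-\mathbf H_J\hat{\mathbf X}_J=\boldsymbol\Sigma_i+\mathbf H_J\boldsymbol\Delta.$$

Given $(V,\lambda_J,\mathbf H_<)$, the vectors $\hat{\boldsymbol\Sigma}$ and $\boldsymbol\Sigma_i$ have the same law. Moreover,

$$I(\hat{\mathbf X}_J;\mathbf X'_J,\boldsymbol\Sigma_i,\mathbf H_<,\mathbf H_J\mid V,\lambda_J)=\epsilon_i.\tag{9}$$

Let $O=(V,\lambda_J,\mathbf H_<,\boldsymbol\Sigma_i,\mathbf X'_J,\hat{\mathbf X}_J)$. Given $(V,\mathbf H_<)$, the triple $(\lambda_J,\boldsymbol\Sigma_i,\mathbf X_J')$ is independent of $\mathbf H_J$. So (9) gives $I(\mathbf H_J;O)\le D_i+\epsilon_i$.

Put $\mathbf G=\hat{\boldsymbol\Sigma}+\mathbf Z_2$. Given $(V,\mathbf H)$, the vector $\mathbf S$ is $\boldsymbol\Sigma_i+\mathbf Z_2$ plus an independent term. Data processing, followed by further conditioning, gives

$$\phi_i\le I(\boldsymbol\xi;\mathbf G+\sigma\boldsymbol\xi\mid V,\lambda_J,\mathbf H_<)\le\mathbb E\sum_{t,a}\log(\pi e\sigma_{t,a}^2)-h(\mathbf G\mid\mathbf G+\sigma\boldsymbol\xi,O).$$

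Compare with a reference model in which $\mathbf H_J$ has its Gaussian prior given $O$. There, the coordinates of $\mathbf G$ given $O$ are independent Gaussians with variances

$$v_{t,a}=\tfrac12+\sum_{j\in J}\sum_bg_{kj}(a,b)\,|\Delta_j(t,b)|^2.$$

The reference posterior density of $\mathbf G$ given $(\mathbf G+\sigma\boldsymbol\xi,O)$ is thus at most $\prod_{t,a}(v_{t,a}^{-1}+\sigma_{t,a}^{-2})/\pi$.

By data processing and the chain rule for divergence, the true posterior has mean divergence at most $I(\mathbf H_J;O)$ from the reference posterior. Entropy equals cross-entropy minus divergence, so

$$\phi_i\le D_i+\epsilon_i+Cn+\mathbb E\sum_{t,a}\log\big(1+\sigma_{t,a}^2/v_{t,a}\big).\tag{10}$$

*Step 3: The difference $\boldsymbol\Delta$ is rarely small.* Fix $a$. When $\sigma_{t,a}>1$, let $j=j(t,a)$ attain the maximum that defines it. Let $\mathcal B_a$ be the set of such slots with $|\Delta_j(t,b_j(t))|^2\le p_j(t)$. The logarithm in (10) is at most $\log3$ outside $\mathcal B_a$, and at most $L+2$ on it.

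Suppose $\mathbf X'_J$ and $\hat{\mathbf X}_J$ were independent given $(V,\lambda_J)$. Part 2 of Lemma 2, applied to each user, would give $\Pr\{E\subseteq\mathcal B_a\}\le2^{-8\delta|E|}$ for every $E$. Summing over $E$ would give $\mathbb E\,2^{4\delta|\mathcal B_a|}\le(1+2^{-4\delta})^n$.

By (9), the true joint law has mean divergence at most $\epsilon_i$ from this product law. Now (F1) and $\delta\ge\log L$ give

$$4\delta\,\mathbb E|\mathcal B_a|\le\epsilon_i+2n/L.$$

Hence $\phi_i\le D_i+C(L/\delta)\epsilon_i+Cn$.

*Step 4: Averaging.* Together with (7) and (8), this gives

$$\sum_i\mathbb E\,w(E_i)\le Cn\big(B_k+L^2/\delta+m\log L\big).$$

Now assign the interferers to groups independently and uniformly. The expected number of groups that meet $\mathcal N(t)$ is

$$m\big(1-(1-1/m)^{|\mathcal N(t)|}\big)\ge\tfrac12\min\{|\mathcal N(t)|,m\}.$$

The lemma follows. ∎

### E. Proof for Lemma 4 (Cost of the Interferers' Rates)

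Keep the conventions of Appendix D, and let $m=\lceil L/\delta\rceil$. Assign the interferers independently and uniformly to $m$ groups, and let $J$ be a uniformly chosen group. All information quantities below are also conditioned on $J$.

*Step 1: The interference nearly absorbs a copy of one group.* Let $\mathbf U=\mathbf Z'+\mathbf H_J\mathbf X_J'$, where $\mathbf Z'$ is fresh unit-variance noise. Given $(V,\mathbf H)$, data processing gives

$$h(\mathbf S+\mathbf H_J\mathbf X'_J)-h(\mathbf S)\le h(\mathbf S)-h(\mathbf S-\mathbf H_J\mathbf X_J)=I(\mathbf X_J;\mathbf S).$$

By (F2), the mean of the right side is at most $CnL/m$. In the same way, adding $\mathbf Z'$ raises the entropy by at most $Nn$. Therefore

$$I(\mathbf U;\mathbf S+\mathbf U\mid V,\mathbf H,q,\lambda_J)\le H(q|V)+Nn+CnL/m\le Cn\delta.\tag{11}$$

*Step 2: A random frequency.* Let $\psi$ be the square root of the density of $\mathbf S$ given $(V,\mathbf H,q)$. It is supported on $A$. Take the unitary Fourier transform with kernel $e^{-2\mathrm i\operatorname{Re}\langle\boldsymbol\omega,\mathbf s\rangle}$, and put $\nu_0=|\hat\psi|^2$. This is a probability density. By Cauchy–Schwarz, $\nu_0\le C^n\operatorname{vol}A$. In this convention, $\mathcal{CN}(0,v)$ has characteristic function $e^{-v|\omega|^2}$.

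Define

$$\Psi(\mathbf H_J,\boldsymbol\omega)=\prod_{j\in J}\Big|\mathbb E_{\mathbf X'_j|V,\lambda_j}\,e^{2\mathrm i\operatorname{Re}\langle\boldsymbol\omega,\mathbf H_{kj}\mathbf X_j'\rangle}\Big|^2\le1,\qquad\zeta=\int\nu_0\,e^{-2\|\boldsymbol\omega\|^2}\Psi\,d\boldsymbol\omega.$$

By Parseval's identity, $\zeta$ is the expectation in (F3). So (11) gives $\mathbb E\log(1/\zeta)\le Cn\delta$.

Using fresh randomness, draw $\boldsymbol\omega$ from the density $\nu_1=\nu_0e^{-2\|\boldsymbol\omega\|^2}\Psi/\zeta$. Then

$$\mathbb E\,D(\nu_1\|\nu_0)\le Cn\delta,\qquad\mathbb E\log\frac1\Psi\le Cn\delta,\qquad I(\mathbf H_J;\boldsymbol\omega|V,\lambda_J)\le CnL.\tag{12}$$

The first bound holds because $\nu_1\le\nu_0/\zeta$. The second follows from $D(\nu_1\|\nu_0)\ge0$. For the third, $\nu_1$ is at most $C^n\operatorname{vol}(A)/\zeta$ times the fixed Gaussian density proportional to $e^{-2\|\boldsymbol\omega\|^2}$.

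*Step 3: The frequency is rarely small.* Let

$$\mathcal E'=\{t:|\omega_{t,a_t}|^2\le1/\theta_t\},\qquad\mathcal E_k=\mathcal E'\cap T.$$

Fix a set $E$ of slots. Let $\boldsymbol\tau$ have independent $\mathcal{CN}(0,\theta_t)$ entries in the coordinates $(t,a_t)$, $t\in E$, and zeros elsewhere. Then

$$\nu_0\{E\subseteq\mathcal E'\}\le e^{|E|}\int\nu_0\prod_{t\in E}e^{-\theta_t|\omega_{t,a_t}|^2}d\boldsymbol\omega=e^{|E|}\,\mathbb E\int\psi(\mathbf s)\psi(\mathbf s+\boldsymbol\tau)\,d\mathbf s.$$

We have $2\psi(\mathbf s)\psi(\mathbf s')\le\psi(\mathbf s)^2\mathbf 1_A(\mathbf s')+\psi(\mathbf s')^2\mathbf 1_A(\mathbf s)$. So the last expectation is at most $\sup_{\mathbf s}\Pr\{\mathbf s+\boldsymbol\tau\in A\}$.

Tile the coordinates of $\boldsymbol\tau$ by dyadic squares of side $\sqrt{\theta_t}$. On each resulting box, bound the Gaussian density by its supremum and apply part 3 of Lemma 2. This gives $\Pr\{\mathbf s+\boldsymbol\tau\in A\}\le C^{|E|}2^{-w(E)}$.

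Summing over $E$ shows that $\mathbb E_{\nu_0}2^{w(\mathcal E')}\le C^n$. By (F1) and (12), $\mathbb E\,w(\mathcal E_k)\le Cn\delta$.

*Step 4: Feedback is needed to make $\Psi$ large.* Let $\bar\Psi(\boldsymbol\omega)$ be the average of $\Psi$ over the Gaussian prior of $\mathbf H_J$. Let $\boldsymbol\Delta_j$ now be the difference of two independent samples of $\mathbf X_j'$ given $(V,\lambda_j)$. Then

$$\bar\Psi(\boldsymbol\omega)=\prod_{j\in J}\mathbb E_{\boldsymbol\Delta_j}\exp\Big(-\sum_{t,a,b}g_{kj}(a,b)\,|\omega_{t,a}|^2\,|\Delta_j(t,b)|^2\Big).$$

Let $T_{kj}=\{t\in T\setminus\mathcal E_k:j\in\mathcal N(t)\}$. On this set, $g_{kj}(a_t,b_j(t))|\omega_{t,a_t}|^2>1/p_j(t)$.

Condition on one of the two samples. For each $t\in T_{kj}$, tile the plane of $\Delta_j(t,b_j(t))$ by squares of side $\sqrt{p_j(t)}$, one of them centered at zero. Each square lies in a disc of radius $\sqrt{p_j(t)}$. The suprema of $e^{-|z|^2/p_j(t)}$ over these squares sum to less than 8. By part 2 of Lemma 2 and $w_j(t)\ge32$, the $j$th factor of $\bar\Psi$ is at most

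$$\prod_{t\in T_{kj}}8\cdot2^{-w_j(t)/4}\le2^{-w_j(T_{kj})/8}.$$

Apply (F1) to $\log\Psi$ as a function of $\mathbf H_J$, given $(V,\lambda_J,\boldsymbol\omega)$:

$$\mathbb E\log\frac1{\bar\Psi}\le\mathbb E\log\frac1\Psi+I(\mathbf H_J;V,\lambda_J,\boldsymbol\omega).$$

The label $\lambda_J$ is independent of $\mathbf H_J$ given $V$. By (F2) and (2), $I(\mathbf H_J;V)\le nB_k/m$. Put $\Theta^J_t=\sum_{j\in\mathcal N(t)\cap J}w_j(t)$. Using (12), we obtain

$$\frac18\,\mathbb E\sum_{t\in T\setminus\mathcal E_k}\Theta_t^J\le\frac{nB_k}m+CnL.\tag{13}$$

*Step 5: From one group to all interferers.* Put $\Theta_t=\sum_{j\in\mathcal N(t)}w_j(t)$. The set $\mathcal E_k$ depends on $J$, so we cannot simply average (13) over $J$. We use the pointwise bound

$$\Theta_t\le2m\Theta_t^J+2m\Big(\frac{\Theta_t}{2m}-\Theta_t^J\Big)^+.$$

The group $J$ is independent of the labels. Given the labels, $\Theta^J_t$ has mean $\Theta_t/m$ and variance at most $2L\Theta_t/m$. The inequality $(x-y)^+\le x^2/(4y)$ for $y>0$ shows that the positive part above has mean at most $L$.

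Sum the first term over $T\setminus\mathcal E_k$ using (13), and the second over all of $T$. This gives

$$\mathbb E\sum_{t\in T\setminus\mathcal E_k}\Theta_t\le16nB_k+CmnL\le Cn(B_k+L^2/\delta).\qquad\blacksquare$$

### F. Proofs for Corollaries 1 and 2

*Corollary 1.* Given a configuration, assign to each active user the interval $I_k=[\log\theta_k,\log(Pp_k)]\subseteq[0,\log P]$. Pick a uniform point of $[0,\log P]$. Activate, with $p_k=\theta_k=1$, the users whose intervals contain it.

User $k$ has mean rate $|I_k|=r_k$. A present link $(k,j)$ has mean cost $2|I_k\cap I_j|\le r_k+r_j$. This cost is zero unless $Pp_j>\theta_k$, that is, unless $j\in\mathcal N_k$. So a mixture of on–off configurations dominates the given one. ∎

*A counting bound.* Suppose $m$ users of a configuration conflict pairwise in at least one direction. Let their rates be at most $r_{\max}$, with sum $\varrho$. Then $m\ge\varrho/r_{\max}$, and (1) gives

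$$\sum_kf_k\ge(m-1)\varrho\ge\varrho^2/r_{\max}-\varrho.\tag{14}$$

*Corollary 2, upper bound.* Constants may now depend on $\eta$. The single-user bound gives $R^*\le\log P+C$. It remains to show $R^*\le C\log B$.

Consider an $s\times s$ subgrid with $s=\lceil B^2\rceil$. Add to $F$ the messages of all outside users and their links into the subgrid. The receivers can then subtract all outside interference. The enlarged $F$ still carries at most $nB$ bits of information about the inside links of each Rx. By Remark 3, Theorem 2 applies to the subgrid. Its dynamic range satisfies $L\le C(\log P+\log s)\le CB$.

If two active users conflict in neither direction, multiplying the two defining inequalities gives

$$2^{r_k+r_j}\le(1+\operatorname{dist}(k,j))^{2\eta}\le(2s)^{2\eta}.$$

So the users with $r_k>\eta\log(2s)$ conflict pairwise. By (14) with $r_{\max}=L$, their total rate is at most $L+\sqrt{L\sum_kf_k}$. The per-user averages $\bar r$ and $\bar f$ therefore satisfy

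$$\bar r\le\eta\log(2s)+\frac L{s^2}+\frac{\sqrt{L\bar f}}s.$$

By concavity, this holds throughout $\mathcal R$. Apply Theorem 2 with $\delta=\log L$. Then $\bar f\le B+L^2\le CB^2$, so the last two terms are bounded. Hence $R^*\le C\log B$.

*Corollary 2, lower bound.* Let $s=\min\{P^{1/\eta},(B/8\eta)^{1/3}\}$. If $s<1$, the claim is trivial for a suitable $c_2$. Otherwise activate all users with $p_k=1$ and $\theta_k=Ps^{-\eta}$.

Then $r_k=\eta\log s$ and $|\mathcal N_k|\le4s^2$, so $f_k\le8\eta s^3\le B$. Since $\eta>2$, we have $\kappa_k\le Cs^2$. Lemma 1 gives $R^*\ge\frac{\eta-2}3\log s-C$. ∎
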